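\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{question}{Question}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\nN}{\overline{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title{Independent Set on Induced-Minor-Free Graphs\\ Is Solvable in Time $n^{O(k^{1-\varepsilon})}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every graph $H$ there is an $\varepsilon>0$ such that a maximum-weight independent set of size $k$ in an $n$-vertex $H$-induced-minor-free graph can be found in time $n^{O_H(k^{1-\varepsilon})}$. Thus, assuming the Exponential Time Hypothesis, the class of all graphs is the only induced-minor-closed class on which the problem has no $f(k)n^{o(k)}$-time algorithm. If the graph also has bounded VC-dimension, the running time improves to $n^{O(\sqrt{k}\log^{3/2}k)}$, which nearly matches the bound of Marx and Pilipczuk~\cite{MP22} for string graphs given with a representation. The main new tool is a container theorem for independent sets in which the size of the fingerprint does not depend on $n$. We give applications to packing problems and to geometric graphs whose representation is unknown.
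\end{abstract}

\paragraph{AI Disclosure.} The proofs and the text of this paper were produced by an AI model.

\section{Introduction}\label{sec:intro}

\textsc{Independent Set} asks whether an $n$-vertex graph contains $k$ pairwise non-adjacent vertices. It is one of the basic problems of parameterized complexity. Brute force solves it in time $n^{O(k)}$, and a long line of work studies the graph classes on which this exponent can be reduced.

Two results mark out the range of possibilities. The first says that, under the Exponential Time Hypothesis (ETH), the exponent has to be linear in $k$ on general graphs.

\begin{theorem}[Chen-Huang-Kanj-Xia~\cite{CHKX06}]\label{thm:eth}
Unless ETH fails, \textsc{Independent Set} has no algorithm with running time $f(k)n^{o(k)}$ for any computable function $f$.
\end{theorem}

The second says that planar geometry reduces the exponent to its square root.

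\begin{theorem}[Marx-Pilipczuk~\cite{MP22}]\label{thm:MP}
Given a planar graph $P$ and a family of $n$ connected vertex sets of $P$, one can decide in time $n^{O(\sqrt k)}|V(P)|^{O(1)}$ whether $k$ of the sets are pairwise disjoint.
\end{theorem}

The intersection graphs of such families are exactly the \emph{string graphs}. The exponent $\sqrt{k}$ is optimal under ETH, already for unit disk graphs~\cite{Marx07,CFK15}. The algorithm of Theorem~\ref{thm:MP} guesses a short cycle separator in the Voronoi diagram of the solution, and so it needs the representation as part of its input. This is a real restriction: recognizing string graphs is NP-hard~\cite{Kra91}, and some string graphs have only representations of exponential size~\cite{KM91}.

\paragraph{Induced minors.}
A graph is \emph{$H$-induced-minor-free} if no sequence of vertex deletions and edge contractions turns it into $H$. We write $\dot K_t$ for the graph obtained from $K_t$ by subdividing each edge once. String graphs are $\dot K_5$-induced-minor-free~\cite{Sinden66,Lee17}. Minor-free graphs, chordal graphs, and graphs without long induced paths also exclude a fixed induced minor.

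Several algorithms for string graphs have turned out to need only the excluded induced minor. Korhonen and Lokshtanov~\cite{KL24} found a maximum independent set of an $H$-induced-minor-free graph in time $2^{\tilde O_H(n^{2/3})}$. Bonnet and Chang~\cite{BC26b} gave a quasi-polynomial-time approximation scheme; they also proved that the exact problem is NP-hard even for some planar $H$~\cite{BC26a}. Lokshtanov, Panolan, Saurabh, Xue, and Zehavi~\cite{LPSXZ26} designed subexponential parameterized algorithms for vertex-deletion problems, where the parameter counts the deleted vertices. It is natural to ask whether Theorem~\ref{thm:MP} extends in the same way. There is a qualitative and a quantitative form of this question.

\begin{question}\label{q:weak}
Is it true that for every graph $H$, \textsc{Independent Set} can be solved on $H$-induced-minor-free graphs in time $f(k)n^{o(k)}$?
\end{question}

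\begin{question}\label{q:strong}
Can it be solved in time $f(k)n^{O_H(\sqrt k)}$?
\end{question}

To our knowledge, Question~\ref{q:weak} was open even for string graphs given without a representation. Let us see where the standard approach fails. To use a separator, one first removes the vertices that have many neighbors in the unknown solution $I$; see, for example,~\cite{CPPT24}. A random sample of $O(K\log n)$ vertices of $I$ dominates every vertex with at least $k/K$ neighbors in $I$. So one guesses the sample and deletes its neighborhood. The factor $\log n$ is harmless in a quasi-polynomial algorithm. But when $k\le\log n$, guessing the sample is no cheaper than guessing all of $I$. In general no smaller sample will do: take a clique with one vertex for each $(k/2)$-subset of $I$, and join that vertex to its subset. The resulting graph is chordal, and every sample of at most $k/2$ vertices leaves some clique vertex undominated.

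\subsection{Our results}

Our main theorem answers Question~\ref{q:weak} affirmatively, with a polynomial saving in the exponent and without the factor $f(k)$. In \textsc{Weighted Independent Set}, the vertices have integer weights, and the task is to find a maximum-weight independent set of size exactly $k$ or to report that none exists. An arithmetic operation on weights counts as one step.

\begin{theorem}\label{thm:main}
Let $H$ be a graph with at most $h$ vertices, where $h\ge3$. \textsc{Weighted Independent Set} can be solved deterministically on $n$-vertex $H$-induced-minor-free graphs in time
\[
n^{O_h(k^{1-\varepsilon})},\qquad\text{where }\varepsilon=\frac1{4h^3}.
\]
\end{theorem}

Together with Theorem~\ref{thm:eth}, this gives a dichotomy. Under ETH, an induced-minor-closed class admits an $f(k)n^{o(k)}$-time algorithm if and only if it is not the class of all graphs.

We do not settle Question~\ref{q:strong}. We do come within a polylogarithmic factor in the exponent under one more assumption. The \emph{VC-dimension} of a graph is the largest size of a vertex set $A$ such that every subset of $A$ equals $N[v]\cap A$ for some vertex $v$.

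\begin{theorem}\label{thm:vc}
Let $H$ be a graph with at most $h$ vertices, where $h\ge3$, and let $\delta\ge1$. \textsc{Weighted Independent Set} with $k\ge2$ can be solved deterministically on $n$-vertex $H$-induced-minor-free graphs of VC-dimension at most $\delta$ in time $n^{O(h\sqrt{\delta k}\,\log^{3/2}k)}$.
\end{theorem}

Unit disk graphs satisfy both assumptions, so under ETH the factor $\sqrt k$ cannot be improved.

The proof of Theorem~\ref{thm:main} has two parts. The first, and the main novelty, replaces the sampling step above by a container theorem with no dependence on $n$. In the container method of Kleitman and Winston~\cite{KW82}, a superset of $I$ is described by a small \emph{fingerprint} contained in $I$. Our fingerprints also use vertices outside $I$, each of which is non-adjacent to only a small block of $I$. Vertices outside $I$ play a loosely similar role in the bounds of Farber~\cite{Farber89} and Alekseev~\cite{Ale91} on the number of maximal independent sets in graphs with no large induced matching.

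The second part is a separator that consists of few stars and contains few vertices of $I$. We build it with the decomposition into routers and connectors of Filtser, Karol, Le, and Lehner~\cite{FKLL26}, which extends the method of Plotkin, Rao, and Smith~\cite{PRS94} to induced minors. Their separator has $O(h\sqrt{n\log n})$ stars. We modify the construction so that its size is measured against $I$.

Section~\ref{sec:applications} contains applications. We obtain the running time of Theorem~\ref{thm:main} for \textsc{Induced Matching} and for finding $k$ vertices at pairwise distance at least $d$, for every even $d$ (Corollary~\ref{cor:scattered}). We also solve \textsc{Independent Set} on segment graphs in time $n^{O(\sqrt k\log^{3/2}k)}$ without knowing the segments (Corollary~\ref{cor:segments}).

\section{Proof Overview}\label{sec:overview}

Every graph with at most $t$ vertices is an induced minor of $\dot K_t$. Hence it suffices to treat $\dot K_t$-induced-minor-free graphs, with $t=h\ge3$.

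For a vertex set $Y$ of a graph $G$, let $N(Y)$ be the set of vertices with a neighbor in $Y$. Put $N[Y]:=Y\cup N(Y)$ and $\nN(Y):=V(G)\setminus N(Y)$. Thus $\nN(Y)$ is the set of vertices with no neighbor in $Y$, and it may intersect $Y$. Two disjoint sets are \emph{adjacent} if some edge joins them. Connected sets are non-empty, and we identify components with their vertex sets. We write $\log$ for $\log_2$.

The two parts of the proof are the following theorems. The first only needs $\dot K_t$ to be excluded as an induced subgraph.

\begin{theorem}[Containers]\label{thm:container}
For every $t\ge3$ there is an integer $k_0$ such that the following holds with $\gamma:=2/(3t^3)$. Let $G$ be a graph with no induced subgraph isomorphic to $\dot K_t$, and let $I$ be an independent set of $G$ of size $k\ge k_0$. Then there are sets $S\subseteq I$ and $U_1,\dots,U_p\subseteq V(G)$ with
\[
|S|+p+\sum_{i=1}^p|U_i|=O_t(k^{1-\gamma})
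\]
such that the set $W:=\nN(S)\cap\bigcup_{i=1}^p\nN(U_i)$ contains $I$, and every vertex of $W$ has at most $2k^{1-\gamma}$ neighbors in $I$.
\end{theorem}

Given $I$, the \emph{trace} of a vertex $v$ is $\tau(v):=N[v]\cap I$. For a set $Z$ we put $\tau(Z):=N[Z]\cap I$ and $\cost(Z):=|Z\cup\tau(Z)|$. This is the number of vertices that an algorithm has to guess in order to delete $N[Z]$ without losing the solution.

\begin{theorem}[Separators]\label{thm:separator}
Let $t\ge3$, let $G$ be $\dot K_t$-induced-minor-free, and let $I$ be an inclusion-wise maximal independent set of $G$ of size $k\ge2$. Suppose that the vertices of $G$ have at most $M$ distinct traces. Then there is a set $Z\subseteq V(G)$ with
\[
\cost(Z)=O\big(t\sqrt{k\log M}\,\log k\big)
\]
such that every component of $G-N[Z]$ contains at most $k/2$ vertices of $I$.
\end{theorem}

In general $\log M$ can be as large as $k$, and then Theorem~\ref{thm:separator} says nothing. Bounded VC-dimension gives $\log M=O(\log k)$. Inside the container $W$ all traces are small, which gives $\log M=O(k^{1-\gamma}\log k)$. In both cases the algorithm guesses the separator and recurses on the components.

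\paragraph{The container.}
Suppose that a vertex $v$ with a large trace survives the deletion of $N(S)$, where $S$ is a well-chosen sample of $I$. Pick $t$ random vertices $b_1,\dots,b_t$ of this trace. We would like to use them as the branch vertices of an induced $\dot K_t$. Each pair then needs a subdivision vertex adjacent to that pair and to no other branch vertex.

The vertex $v$ itself is adjacent to all of them, but we show that it has \emph{substitutes}. Split $I$ into small blocks. For every union $E$ of a few blocks we select a short list of vertices with no neighbor in $E$. We then choose $S$ so that for every survivor $v$ and every $E$, almost every pair in the trace of $v$ has a common neighbor on the list of $E$. Taking for $E$ the blocks of the other branch vertices gives a subdivision vertex.

It remains to make the subdivision vertices pairwise non-adjacent. For this we choose them in $\binom t2$ rounds, along a nested sequence of blocks $A_1\supseteq A_2\supseteq\cdots$. In round $j$ we also include $A_j$ in $E$. The substitutes of that round then have no neighbor in $A_j$, so we can pass to their common non-neighborhood without losing any vertex of $A_j$. All later substitutes are taken from there. The container is the union of the resulting sets over all nested sequences.

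\paragraph{The separator.}
As in~\cite{FKLL26}, we keep a partial induced model of $\dot K_t$ whose neighborhood encloses the component $C$ containing most of $I$. If $C$ has small radius, we extend the model along shortest paths. If it has large radius, we cut it at a distance layer.

We change the metric by giving each vertex $v$ the length $|\tau(v)|$. A short path then has few neighbors in $I$, so the model has small cost. On the other hand, a long vertex has many neighbors in $I$, so a sparse sample of $I$ dominates it. This allows us to remove a whole layer, however many vertices it has, by deleting the neighborhoods of a few vertices of $I$.

\section{Containers with Small Fingerprints}\label{sec:container}

This section proves Theorem~\ref{thm:container}. Throughout, $I$ is an independent set of size $k$ in $G$. For a vertex $u$, let
\[
P(u):=(N(u)\cap I)\times(N(u)\cap I),
\]
and for a set $B$ of vertices let $P(B):=\bigcup_{u\in B}P(u)$. These are subsets of $I\times I$, which has $k^2$ elements.

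\subsection{Finding substitutes}

The next lemma holds in every graph.

\begin{lemma}\label{lm:substitutes}
Let $Y\subseteq V(G)$, let $\cE$ be a family of subsets of $I$, and let $r\ge1$ be an integer. There are a set $S$, which is a union of at most $r$ members of $\cE$, and sets $B_E\subseteq Y\cap\nN(E)$ with $|B_E|\le r^2$ for $E\in\cE$, such that
\[
|P(v)\setminus P(B_E)|\le \frac{2k^2}{r}\qquad\text{for all } v\in Y\cap\nN(S)\text{ and all }E\in\cE.
\]
\end{lemma}

\begin{proof}
For each $E\in\cE$, start with $B_E=\varnothing$. While some $u\in Y\cap\nN(E)$ satisfies $|P(u)\setminus P(B_E)|>k^2/r^2$, add $u$ to $B_E$. This stops after at most $r^2$ steps, and then
\begin{equation}\label{eq:saturated}
|P(u)\setminus P(B_E)|\le k^2/r^2\qquad\text{for all }u\in Y\cap\nN(E).
\end{equation}

Next, start with $Q=I\times I$. While some $E\in\cE$ satisfies $|Q\setminus P(B_E)|>k^2/r$, select $E$ and replace $Q$ by $Q\cap P(B_E)$. Let $E_1,\dots,E_s$ be the selected sets; clearly $s\le r$. At the end, $Q$ consists of the pairs that lie in every $P(B_{E_i})$, and $|Q\setminus P(B_E)|\le k^2/r$ for all $E\in\cE$. Put $S:=E_1\cup\dots\cup E_s$.

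Let $v\in Y\cap\nN(S)$ and $E\in\cE$. Inequality~\eqref{eq:saturated} applies to $v$ and each $E_i$. Therefore
\[
|P(v)\setminus P(B_E)|\le\sum_{i=1}^s|P(v)\setminus P(B_{E_i})|+|Q\setminus P(B_E)|\le r\cdot\frac{k^2}{r^2}+\frac{k^2}{r}=\frac{2k^2}{r}.\qedhere
\]
\end{proof}

\subsection{Constructing the container}

\paragraph{Parameters.} Put
\[
d:=\binom t2,\qquad K:=\lfloor k^{\gamma}\rfloor,\qquad r:=4dK^2,\qquad q:=rK=4dK^3 .
\]
Since $3d\gamma\le1/t$, we have $q^d\le(4d)^dk^{1/t}$. We choose $k_0$ so that $q^d\le k$ whenever $k\ge k_0$.

Let $\cP_0:=\{I\}$. For $j=1,\dots,d$, obtain the partition $\cP_j$ of $I$ by splitting each block of $\cP_{j-1}$ into $q$ blocks whose sizes differ by at most one. Then $\cP_j$ has $q^j$ blocks. Each of them is non-empty and has size at most $\lceil k/q^j\rceil\le2k/q^j$. Let $\cE_j$ be the family of all unions of at most $t-1$ blocks of $\cP_j$.

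\paragraph{The construction.} We define a set $U(A)\subseteq V(G)$ for each block $A$ of each partition, starting with $U(I):=\varnothing$. Let $1\le j\le d$ and $A\in\cP_{j-1}$. Apply Lemma~\ref{lm:substitutes} with $Y=\nN(U(A))$, the family $\cE_j$, and the integer $r$. Call the resulting sets $S_A$ and $B_{A,E}$, for $E\in\cE_j$. For each block $A'\in\cP_j$ contained in $A$, put
\begin{equation}\label{eq:U}
U(A'):=U(A)\cup\bigcup_{E\in\cE_j,\ E\supseteq A'}B_{A,E}.
\end{equation}
Finally, let $S$ be the union of all the sets $S_A$, and let $U_1,\dots,U_p$ be the sets $U(A)$ with $A\in\cP_d$. Define $W$ as in Theorem~\ref{thm:container}.

No vertex of $B_{A,E}$ has a neighbor in $E$. By~\eqref{eq:U} and induction, $A\subseteq\nN(U(A))$ for every block $A$. Also $I\subseteq\nN(S)$, because $S\subseteq I$ and $I$ is independent. Hence $I\subseteq W$.

\paragraph{Size of the fingerprint.} Summing over the levels,
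\[
|S|\le\sum_{j=1}^d q^{j-1}\cdot r(t-1)\cdot\frac{2k}{q^j}=\frac{2d(t-1)k}{K}.
\]
A fixed block of $\cP_j$ is contained in at most $q^{j(t-2)}$ members of $\cE_j$. So $|U_i|\le dr^2q^{d(t-2)}$ for each $i$. Since $p=q^d$,
\[
p+\sum_{i=1}^p|U_i|\le 2dr^2q^{d(t-1)}=O_t\big(K^{3d(t-1)+4}\big)=O_t(k/K).
\]
The last step uses $3d(t-1)+5=\frac32t(t-1)^2+5\le\frac32t^3=1/\gamma$. As $k/K\le2k^{1-\gamma}$, the fingerprint has the required size.

\subsection{Bounding the traces}

The following lemma completes the proof of Theorem~\ref{thm:container}.

\begin{lemma}\label{lm:light}
If some $v\in W$ has at least $k/K$ neighbors in $I$, then $G$ has an induced subgraph isomorphic to $\dot K_t$.
\end{lemma}

\begin{proof}
Choose $A_d\in\cP_d$ with $v\in\nN(U(A_d))$, and let $A_j$ be the block of $\cP_j$ that contains $A_d$. By~\eqref{eq:U} we have $U(A_0)\subseteq\dots\subseteq U(A_d)$. Thus
\begin{equation}\label{eq:survivor}
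v\in\nN(U(A_{j-1}))\cap\nN(S_{A_{j-1}})\qquad\text{for }j=1,\dots,d.
\end{equation}

Let $e_1,\dots,e_d$ be the two-element subsets of $\{1,\dots,t\}$. Choose $b_1,\dots,b_t$ independently and uniformly at random from $N(v)\cap I$. For each $j$, let $E_j$ be the union of $A_j$ and the blocks of $\cP_j$ that contain some $b_i$ with $i\notin e_j$. This is a union of at most $t-1$ blocks, so $E_j\in\cE_j$. Write $e_j=\{\alpha,\beta\}$, and say that $j$ \emph{fails} if $(b_\alpha,b_\beta)\notin P(B_{A_{j-1},E_j})$.

Fix $j$ and condition on the vertices $b_i$ with $i\notin e_j$. This determines $E_j$, while $(b_\alpha,b_\beta)$ is still uniform on $P(v)$. We have $|P(v)|\ge k^2/K^2$. By~\eqref{eq:survivor} and Lemma~\ref{lm:substitutes}, the probability that $j$ fails is at most
\[
\frac{2k^2/r}{k^2/K^2}=\frac1{2d}.
\]
So we can fix $b_1,\dots,b_t$ such that no $j$ fails. For each $j$, take $u_j\in B_{A_{j-1},E_j}$ adjacent to both vertices $b_i$ with $i\in e_j$. Since $u_j$ has no neighbor in $E_j$,
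\begin{equation}\label{eq:pattern}
u_jb_i\in E(G)\quad\Longleftrightarrow\quad i\in e_j .
\end{equation}

Let $j<j'$. Since $E_j\supseteq A_j$, we have $u_j\in U(A_j)\subseteq U(A_{j'-1})$. On the other hand, $u_{j'}$ was chosen from $\nN(U(A_{j'-1}))$. Hence $u_j$ and $u_{j'}$ are non-adjacent. The vertices $b_i$ are pairwise non-adjacent because they lie in $I$.

It remains to check that these vertices are distinct. As $t\ge3$, any two indices are separated by some $e_j$, so~\eqref{eq:pattern} shows that the $b_i$ are distinct. It also shows that the $u_j$ are distinct. No $u_j$ lies in $I$, since it has a neighbor in $I$. Therefore $b_1,\dots,b_t,u_1,\dots,u_d$ induce $\dot K_t$.
\end{proof}

\section{Star-Based Separators Relative to an Independent Set}\label{sec:separator}

This section proves Theorem~\ref{thm:separator}. Routers, connectors, their cleaning, and the division into cases are due to Filtser, Karol, Le, and Lehner~\cite{FKLL26}. Our changes are the metric, the way a layer is cut (Lemma~\ref{lm:cut}), and the requirement that no vertex of $I$ lies on the boundary of the current component. We give the whole argument.

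\paragraph{Parameters.} Call $Z$ \emph{balanced} if every component of $G-N[Z]$ contains at most $k/2$ vertices of $I$. Define the \emph{length} of a vertex by $\lambda(v):=|\tau(v)|$, and the length of a set or a path as the sum over its vertices. Since $I$ is maximal, $\lambda(v)\ge1$ for all $v$. For $a\in I$ we have $\tau(a)=\{a\}$; in particular, $M\ge k\ge2$.

Let $\nu:=\ln(3M)$. We may assume $t\sqrt{k\nu}\le k$, since otherwise $Z=I$ satisfies the theorem. Put
\[
D:=\Big\lceil\frac{\sqrt{k\nu}}{t}\Big\rceil,\qquad m:=2\lceil\log k\rceil+3,\qquad\rho:=3mD,\qquad\ell:=\frac{D}{2\nu(3+2\ln k)}.
\]
Our assumption gives $t\le\sqrt k$, and hence $D\le2\sqrt{k\nu}/t\le k$.

A uniform sample of $\lceil k\nu/D\rceil$ vertices of $I$, drawn with repetition, misses a given trace of size more than $D$ with probability at most $e^{-\nu}=1/(3M)$. So we can fix $X_0\subseteq I$ with $|X_0|\le\lceil k\nu/D\rceil$ such that
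\begin{equation}\label{eq:short}
\lambda(v)\le D\qquad\text{for all }v\notin N[X_0].
\end{equation}
For a vertex set $C$, let $\partial C:=N(C)\setminus C$.

\subsection{Cutting a component of large radius}

\begin{lemma}\label{lm:cut}
Let $C\subseteq V(G)\setminus N[X_0]$ be connected with $\partial C\cap I=\varnothing$, and let $z\in C$. For $v\in C$, let $\dist(v)$ be the minimum length of a path from $z$ to $v$ in $G[C]$. Suppose that $\dist(v)>\rho$ for some $v\in C$. Then there is a non-empty set $X^*\subseteq I\cap C$ with $\ell|X^*|\le|I\cap C|$ such that every component $C'$ of $G[C]-N[X^*]$ satisfies
\[
|I\cap C'|\le|I\cap C|-\ell|X^*|.
\]
\end{lemma}

\begin{proof}
Partition $I\cap C$ into the sets $I_j:=\{a\in I\cap C:3jD<\dist(a)\le3(j+1)D\}$, for $j\ge0$. At most $1+\log k$ indices $j$ satisfy $|I_j|>\sum_{i<j}|I_i|$: after the first one the prefix sum is at least $1$, and each later one more than doubles it. Likewise, at most $1+\log k$ indices satisfy $|I_j|>\sum_{i>j}|I_i|$. So we can fix $j\in\{0,\dots,m-1\}$ with
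\begin{equation}\label{eq:window}
|I_j|\le\min\Big\{\sum_{i<j}|I_i|,\ \sum_{i>j}|I_i|\Big\}.
\end{equation}

For each of the $D$ integers $s$ with $(3j+1)D<s\le(3j+2)D$, define the layer
\[
L_s:=\{v\in C:\dist(v)-\lambda(v)<s\le\dist(v)\}.
\]
It is non-empty, since it meets every shortest path from $z$ of length more than $\rho$. If $uv$ is an edge of $G[C]$, then $\dist(v)-\lambda(v)\le\dist(u)$. Hence every component of $G[C]-L_s$ either has $\dist<s$ throughout or has $\dist>s$ throughout. By~\eqref{eq:window}, it misses at least $|I_j|$ vertices of $I\cap C$. It therefore suffices to find $s$ and $X^*\subseteq I_j$ with $L_s\subseteq N[X^*]$ and $|X^*|\le|I_j|/\ell$.

Let $v\in L_s$ and $a\in\tau(v)$. Then $a\in C$, because $\partial C\cap I=\varnothing$. Since $\lambda(a)=1$, we have $\dist(v)-\lambda(v)\le\dist(a)\le\dist(v)+1$. With~\eqref{eq:short}, this gives
\begin{equation}\label{eq:near}
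|\dist(a)-s|\le\lambda(v)\le D.
\end{equation}
In particular, $a\in I_j$.

For $a\in I_j$, put $\pi_s(a):=\min\{1,\ \nu/\max\{1,|\dist(a)-s|\}\}$. The harmonic sum gives $\sum_s\pi_s(a)\le\nu(3+2\ln D)$. By averaging, we can fix $s$ with
\[
\sum_{a\in I_j}\pi_s(a)\le\frac{\nu(3+2\ln k)}{D}\,|I_j|=\frac{|I_j|}{2\ell}.
\]
Include each $a\in I_j$ in $X^*$ independently with probability $\pi_s(a)$. By Markov's inequality, $|X^*|>|I_j|/\ell$ with probability at most $1/2$. For $v\in L_s$, inequality~\eqref{eq:near} shows that each of the $\lambda(v)$ vertices of $\tau(v)$ is included with probability at least $\min\{1,\nu/\lambda(v)\}$. So $X^*$ misses $\tau(v)$ with probability at most $e^{-\nu}=1/(3M)$. There are at most $M$ distinct traces, and thus $L_s\not\subseteq N[X^*]$ with probability at most $1/3$. Some outcome has both required properties.
\end{proof}

\subsection{Configurations}

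A \emph{configuration} is a tuple $(\cR,\cK,X,C)$ with the properties below. The members of $\cR$ are \emph{routers}, the members of $\cK$ are \emph{connectors}, and both are called \emph{supernodes}. We write $Z$ for the union of $X$ and all the supernodes.

\begin{tcolorbox}
\textbf{Invariants of a configuration.}
\begin{enumerate}
\item The supernodes are pairwise disjoint connected sets. No two routers are adjacent, and no two connectors are adjacent.
\item Each connector is adjacent to exactly one router (it is \emph{open}) or to exactly two (it is \emph{closed}). Any two routers are adjacent to exactly one common connector. Each router is adjacent to at most $t-1$ connectors.
\item Each router has cost at most $2t(\rho+D)$, and each connector has cost at most $2D$.
\item $C$ is a component of $G-N[Z]$ with $|I\cap C|>k/2$ and $\partial C\cap I=\varnothing$.
\item $X_0\subseteq X\subseteq I$ and $|X\setminus X_0|\le(k-|I\cap C|)/\ell$.
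\end{enumerate}
\end{tcolorbox}

Under invariants 1 and 2, contracting the routers and the closed connectors and deleting everything else gives $\dot K_{|\cR|}$. So there are at most $t-1$ routers and at most $(t-1)^2$ connectors.

If $X_0$ is balanced, we are done. Otherwise, let $C$ be the component of $G-N[X_0]$ with more than $k/2$ vertices of $I$. A vertex of $\partial C\cap I$ would lie in $N[X_0]\cap I=X_0$ and have a neighbor in $C$, which is impossible. So $(\varnothing,\varnothing,X_0,C)$ is a configuration.

Now fix a configuration that minimizes $|C|$ and, subject to that, the number of supernodes. A vertex of $\partial C$ is \emph{private} to a supernode $P$ if it lies neither in $N[X]$ nor in $N[P']$ for any supernode $P'\ne P$. Every vertex of $\partial C$ lies in $N[Z]\setminus Z$. So a vertex private to $P$ belongs to no supernode and has a neighbor in $P$. Its length is at most $D$ by~\eqref{eq:short}.

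\begin{claim}\label{clm:private}
Every open connector has a private vertex. So does every router that is not adjacent to an open connector.
\end{claim}

\begin{proof}
Suppose that such a supernode $P$ has no private vertex, and remove it from the configuration. The closed neighborhoods of $X$ and of the other supernodes still cover $\partial C$ and still avoid $C$. Thus invariant 4 is preserved. If $P$ is an open connector, invariant 2 is unaffected. If $P$ is a router, all its connectors were closed and now become open, so invariant 2 holds again. The other invariants are immediate. We obtain a configuration with the same $C$ and fewer supernodes, a contradiction.
\end{proof}

\subsection{Extending the configuration}

For a connected set $T$, let $T^+:=T\cup(\tau(T)\cap C)$. This set is connected. Since $I$ is independent, $\tau(T^+)=\tau(T)$. Hence
\begin{equation}\label{eq:closure}
\tau(T^+)\cap C\subseteq T^+\qquad\text{and}\qquad\cost(T^+)\le|T|+|\tau(T)|\le2\lambda(T).
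\end{equation}
We now add one set $P$ to the configuration, either as a supernode or as a part of $X$. Recall that no vertex of $C$ belongs to a supernode or has a neighbor in one.

\paragraph{[Case 1: some router $R$ has no open connector].}
Let $x$ be private to $R$, and add $P:=\{x\}^+$ as a connector. It is adjacent to $R$ and to no other supernode, and its cost is at most $2D$. Before this step, $R$ was adjacent to exactly $|\cR|-1\le t-2$ connectors. So invariants 1--3 still hold.

\paragraph{[Case 2: every router has an open connector].}
This includes the case $\cR=\varnothing$. Choose $z\in C$ and define $\dist$ as in Lemma~\ref{lm:cut}.

\begin{itemize}
\item \textbf{[Subcase 2a: $\dist(v)\le\rho$ for all $v\in C$].} For each router $R$, choose an open connector $\kappa_R$ adjacent to $R$ and a vertex $y_R$ private to $\kappa_R$. Choose also a path in $G[C]$ of length at most $\rho$ from $z$ to a neighbor of $y_R$. Let $T$ consist of $z$, these paths, and the vertices $y_R$. Then $T$ is connected and $\lambda(T)\le t(\rho+D)$. Add $P:=T^+$ as a router. The supernodes adjacent to $P$ are exactly the connectors $\kappa_R$. There are at most $t-1$ of them, and they become closed. So invariants 1--3 still hold.

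\item \textbf{[Subcase 2b: $\dist(v)>\rho$ for some $v\in C$].} Let $P:=X^*$ be the set given by Lemma~\ref{lm:cut}, and add its vertices to $X$. The supernodes do not change.
\end{itemize}

Let $Z':=Z\cup P$, and let $X'$ be the updated set $X$. In every case $N[P]$ meets $C$. Moreover, $\tau(P)\cap C\subseteq P$: this is~\eqref{eq:closure} if $P$ is a supernode, and $\tau(P)=P$ in Subcase 2b.

\paragraph{Balance.}
Suppose that a component $C'$ of $G-N[Z']$ contains more than $k/2$ vertices of $I$. Then $C'$ meets $C$, so $C'\subseteq C$. The inclusion is proper because $N[P]$ meets $C$. We check that the extended tuple with $C'$ in place of $C$ is a configuration, which contradicts the minimality of $|C|$.

Invariants 1--3 were verified above. Invariant 5 follows from Lemma~\ref{lm:cut} in Subcase 2b, and from $X'=X$ in the other cases. For invariant 4, suppose that $a\in\partial C'\cap I$. Since $a$ has a neighbor in $C$ and $\partial C\cap I=\varnothing$, we have $a\in C$. Thus $a$ lies in $N[Z']$ but not in $N[Z]$, and so $a\in\tau(P)\cap C\subseteq P$. But then the neighbor of $a$ in $C'$ belongs to $N[Z']$, which is impossible. This proves that $Z'$ is balanced.

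\paragraph{Cost.}
Invariant 5, together with $\ell|X^*|\le|I\cap C|$ in Subcase 2b, gives $|X'|\le|X_0|+k/\ell$. Since $\cost(X')=|X'|$,
\[
\cost(Z')\le|X_0|+\frac k\ell+2t^2(\rho+D)+2t^2D=O\Big(\frac{k\nu\log k}{D}+t^2D\log k\Big)=O\big(t\sqrt{k\nu}\log k\big).
\]
This completes the proof of Theorem~\ref{thm:separator}.

\section{The Algorithm}\label{sec:algorithm}

Theorem~\ref{thm:separator} needs a maximal independent set, whereas an optimal solution of size $k$ need not be maximal. An exchange argument removes this difficulty. Order the vertices $v_1,\dots,v_n$ by non-increasing weight, and let $G_i:=G[\{v_1,\dots,v_i\}]$.

\begin{lemma}\label{lm:maximal}
If $G$ has an independent set of size $k\ge1$, then some optimal solution is a maximal independent set of some $G_i$.
\end{lemma}

\begin{proof}
Among the optimal solutions, choose $I$ with the smallest sum of indices, and let $v_i$ be its last vertex. Suppose that some $v_j\notin I$ with $j<i$ has no neighbor in $I$. Replacing $v_i$ by $v_j$ does not decrease the weight and lowers the sum of indices, a contradiction.
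\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=h$, and let $g(k):=c\,k^{1-\varepsilon}$ for a sufficiently large constant $c=c(t)$. If $k>n$, there is no solution. If $k<\max\{2,k_0\}$, we use brute force. Otherwise, we enumerate all indices $i$ and all lists of subsets $S,U_1,\dots,U_p,Z,J$ of $V(G_i)$ such that $J$ is independent, $|J|\le k$, and
\[
|S|+p+\sum_{j=1}^p|U_j|+|Z|+|J|\le g(k).
\]
There are $n^{O(g(k))}$ choices. For each of them we do the following.
\begin{enumerate}
\item Compute $W:=V(G_i)\cap\nN(S)\cap\bigcup_{j}\nN(U_j)$ and $G':=G[W]-N[Z\cup J]$.
\item For each component of $G'$ and each integer $k'$ with $0\le k'\le k/2$, recursively find a maximum-weight independent set of size $k'$ in that component, if there is one.
\item By dynamic programming over the components, choose one of these sets in each component so that the sizes add up to $k-|J|$ and the total weight is maximum. If this is possible, the union of the chosen sets and $J$ is a \emph{candidate}.
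\end{enumerate}
We return the heaviest candidate. If there is no candidate, we report that there is no solution.

Every candidate is an independent set of size $k$. Conversely, suppose that a solution exists, and take $I$ and $i$ from Lemma~\ref{lm:maximal}. Apply Theorem~\ref{thm:container} to $G_i$ and $I$ to obtain $S,U_1,\dots,U_p$ and $W$. Then $I$ is a maximal independent set of $G[W]$. Every trace in $G[W]$ has size at most $2k^{1-\gamma}$, so the number $M$ of traces satisfies $\log M\le2k^{1-\gamma}\log(k+1)$. Theorem~\ref{thm:separator}, applied to $G[W]$, gives a balanced set $Z$ with
\[
\cost(Z)=O\big(t\,k^{1-\gamma/2}\log^{3/2}k\big)=O_t(k^{1-\varepsilon}),
\]
because $\gamma/2=1/(3t^3)>\varepsilon$. Put $J:=\tau(Z)$. For $c$ large enough, the algorithm considers this choice. For it we have $I\setminus J\subseteq V(G')$, and every component of $G'$ contains at most $k/2$ vertices of $I$. By induction on $k$, the resulting candidate is at least as heavy as $I$.

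A call with parameter $k$ takes $n^{O(g(k))}$ steps and makes $n^{O(g(k))}$ recursive calls, each with parameter at most $k/2$. The exponents along a branch of the recursion are bounded by a geometric series. Hence the total running time is $n^{O_t(k^{1-\varepsilon})}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Run the same algorithm with $W:=V(G_i)$, enumerating only $i$, $Z$, and $J$, and using brute force for $k\le1$. Taking induced subgraphs does not increase the VC-dimension. By the Sauer-Shelah lemma~\cite{Sauer72}, a set system of VC-dimension at most $\delta$ has at most $(k+1)^\delta$ distinct traces on a set of size $k$. So Theorem~\ref{thm:separator} allows us to take $g(k)=O(h\sqrt{\delta k}\log^{3/2}k)$. The rest of the proof is unchanged.
\end{proof}

\section{Some Applications}\label{sec:applications}

\subsection{Packing connected subgraphs}

Two vertex sets \emph{touch} if they intersect or an edge joins them. We use a standard reduction from packing non-touching sets to \textsc{Independent Set}; see~\cite{CH06,GLPPR21}.

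\begin{theorem}\label{thm:packing}
Let $H$, $h$, and $\varepsilon$ be as in Theorem~\ref{thm:main}. Let $G$ be an $n$-vertex $H$-induced-minor-free graph, and let $\cF$ be a list of weighted connected vertex sets of $G$. In time $|\cF|^{O_h(k^{1-\varepsilon})}n^{O(1)}$ we can find $k$ pairwise non-touching members of $\cF$ of maximum total weight, or report that no $k$ members are pairwise non-touching.
\end{theorem}

\begin{proof}
Let $G^\circ$ be the graph on $\cF$ in which two members are adjacent if they touch. By Theorem~\ref{thm:main}, whose proof uses only that $\dot K_h$ is excluded, it suffices to show that $G^\circ$ is $\dot K_h$-induced-minor-free.

Suppose it is not. In an induced model of $\dot K_h$ in $G^\circ$, replace each branch set by the union of its members. This gives connected sets $A_i$ and $B_{ij}$ of $G$, for the branch vertices and the subdivision vertices respectively. Two of them touch exactly when the corresponding vertices of $\dot K_h$ are adjacent. Let $B'_{ij}$ be the interior of a shortest path from $A_i$ to $A_j$ in $G[A_i\cup B_{ij}\cup A_j]$. Since $A_i$ and $A_j$ do not touch, $B'_{ij}$ is a non-empty subset of $B_{ij}\setminus(A_i\cup A_j)$. The sets $A_i$ and $B'_{ij}$ form an induced model of $\dot K_h$ in $G$, a contradiction.
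\end{proof}

\begin{corollary}\label{cor:scattered}
In an $n$-vertex $H$-induced-minor-free graph, each of the following can be found in time $n^{O_h(k^{1-\varepsilon})}$ if it exists: an induced matching with $k$ edges; and, for a given even integer $d\ge2$, a set of $k$ vertices at pairwise distance at least $d$.
\end{corollary}

\begin{proof}
In the first case, let $\cF$ consist of the edges. In the second, let it consist of the balls of radius $d/2-1$. Two such balls touch exactly when their centers are at distance less than $d$.
\end{proof}

The parity assumption cannot be dropped. Given a graph $F$ with no isolated vertices, subdivide every edge once and make the new vertices a clique. The result is chordal. For $k\ge2$, it has $k$ vertices at pairwise distance at least $3$ if and only if $F$ has an independent set of size $k$. So the lower bound of Theorem~\ref{thm:eth} applies to $d=3$.

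\subsection{Geometric graphs without a representation}

Recognizing intersection graphs of segments in the plane is complete for the existential theory of the reals~\cite{KM94}. So we cannot expect to compute the segments from the graph and then apply Theorem~\ref{thm:MP}.

\begin{corollary}\label{cor:segments}
Given only the abstract graph, \textsc{Weighted Independent Set} on intersection graphs of segments can be solved in time $n^{O(\sqrt k\log^{3/2}k)}$ for $k\ge2$.
\end{corollary}

\begin{proof}
These graphs are string graphs, so they exclude $\dot K_5$ as an induced minor. Whether two segments intersect is determined by the signs of a bounded number of bounded-degree polynomials in their coordinates. Set systems defined in this way have bounded VC-dimension~\cite{GJ95}. Now apply Theorem~\ref{thm:vc}.
\end{proof}

The same proof applies to disks, and to convex polygons with a bounded number of sides.

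\begin{thebibliography}{99}

\bibitem{Ale91} V.~E. Alekseev. On the number of maximal independent sets in graphs from hereditary classes (in Russian). In \emph{Combinatorial-Algebraic Methods in Discrete Optimization}, 1991.

\bibitem{BC26a} \'E.~Bonnet and Y.~Chang. Max Independent Set remains NP-hard when excluding a planar induced minor (and more). arXiv:2609.11285, 2026.

\bibitem{BC26b} \'E.~Bonnet and Y.~Chang. QPTAS for Max Weight Independent Set in graphs with strongly edge-sublinear separators. arXiv:2610.16025, 2026.

\bibitem{CH06} K.~Cameron and P.~Hell. Independent packings in structured graphs. \emph{Mathematical Programming} 105, 2006.

\bibitem{CHKX06} J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{Journal of Computer and System Sciences} 72, 2006.

\bibitem{CPPT24} M.~Chudnovsky, Ma.~Pilipczuk, Mi.~Pilipczuk, and S.~Thomass\'e. Quasi-polynomial time approximation schemes for the Maximum Weight Independent Set problem in $H$-free graphs. \emph{SIAM Journal on Computing} 53, 2024.

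\bibitem{CFK15} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, Ma.~Pilipczuk, Mi.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Farber89} M.~Farber. On diameters and radii of bridged graphs. \emph{Discrete Mathematics} 73, 1989.

\bibitem{FKLL26} A.~Filtser, N.~Karol, H.~Le, and F.~Lehner. Induced-minor-free graphs admit a star-based separator of size $\tilde O(\sqrt n)$. arXiv:2611.11513, 2026.

\bibitem{GLPPR21} P.~Gartland, D.~Lokshtanov, Ma.~Pilipczuk, Mi.~Pilipczuk, and P.~Rz\k{a}\.zewski. Finding large induced sparse subgraphs in $C_{>t}$-free graphs in quasipolynomial time. In \emph{STOC}, 2021.

\bibitem{GJ95} P.~W. Goldberg and M.~R. Jerrum. Bounding the Vapnik-Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning} 18, 1995.

\bibitem{KW82} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Mathematics} 41, 1982.

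\bibitem{KL24} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. In \emph{SODA}, 2024.

\bibitem{Kra91} J.~Kratochv\'il. String graphs. II. Recognizing string graphs is NP-hard. \emph{Journal of Combinatorial Theory, Series B} 52, 1991.

\bibitem{KM91} J.~Kratochv\'il and J.~Matou\v{s}ek. String graphs requiring exponential representations. \emph{Journal of Combinatorial Theory, Series B} 53, 1991.

\bibitem{KM94} J.~Kratochv\'il and J.~Matou\v{s}ek. Intersection graphs of segments. \emph{Journal of Combinatorial Theory, Series B} 62, 1994.

\bibitem{Lee17} J.~R. Lee. Separators in region intersection graphs. In \emph{ITCS}, 2017.

\bibitem{LPSXZ26} D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. Vertex deletion on $H$-induced-minor-free graphs: subexponential FPT algorithms and approximation schemes. arXiv:2611.09071, 2026.

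\bibitem{Marx07} D.~Marx. On the optimality of planar and geometric approximation schemes. In \emph{FOCS}, 2007.

\bibitem{MP22} D.~Marx and Mi.~Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. \emph{ACM Transactions on Algorithms} 18, 2022.

\bibitem{PRS94} S.~Plotkin, S.~Rao, and W.~D. Smith. Shallow excluded minors and improved graph decompositions. In \emph{SODA}, 1994.

\bibitem{Sauer72} N.~Sauer. On the density of families of sets. \emph{Journal of Combinatorial Theory, Series A} 13, 1972.

\bibitem{Sinden66} F.~W. Sinden. Topology of thin film RC circuits. \emph{Bell System Technical Journal} 45, 1966.

\end{thebibliography}

\end{document}
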